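\documentclass[12pt]{article}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\def\proof{{\sc Proof. }}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Bc{{\cal B}}
\def\Box{\square}

\title{Polynomial automorphisms of spheres\\ and the asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small A {\em polynomial automorphism} of the unit sphere $S^n$ is a
polynomial self-map of $S^n$ that has a polynomial inverse. Totaro proved
that all such maps are orthogonal if $n$ is a power of 2, and raised the
question for other $n$. We will answer it for $n=2^r+1$, which includes the
first two open cases $S^3$ and $S^5$. The proof works over any field of
characteristic different from 2. In particular, it determines which smooth
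affine quadrics $q(x)=1$ of dimension from 2 to 5 have a nonlinear
automorphism.}

\section*{Introduction}

In what follows, $S^n$ is the sphere $x_0^2+\cdots+x_n^2=1$ in $\R^{n+1}$,
and $n\ge 2$. A map between spheres is {\em polynomial} if its components
are restrictions of real polynomials.

A sphere has many polynomial self-maps. For instance, all powers
$x\mapsto x^m$ of a unit quaternion are polynomial maps of $S^3$. Can a
nonlinear polynomial self-map of $S^n$ have a polynomial inverse?
B. Totaro \cite{To} proved that it cannot if $n$ is a power of 2, and
pointed out that the answer is unknown for general $n$. To our knowledge,
no other dimension has been settled since.

Totaro's proof is based on the quadric at infinity
$Q=\{x_0^2+\cdots+x_n^2=0\}$ in $\PP^n$. A nonlinear automorphism has to
contract $Q$. Hence $Q$ has to be {\em ruled}, i.e., birational over $\R$ to
the product of some variety with a line. If $n$ is a power of 2, then this
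is excluded by a theorem of Karpenko. For all other $n$ the quadric $Q$ is
ruled, and the obstruction disappears.

Two examples show that the question is delicate already for $n=3$. The
complex 3-sphere $SL_2(\C)$ has an infinite-dimensional automorphism group,
which even contains wild elements \cite{LV}. And compactness of the real
locus does not force linearity: the product $S^3\times S^3$ has the
automorphism $(x,y)\mapsto(x,xy)$.

We will prove that {\em every polynomial automorphism of $S^n$ is
orthogonal if $n=2^r+1$}, that is, for $n=3,5,9,17,\dots$ This is a special
case of Theorem \ref{main}, which deals with all anisotropic quadratic forms
whose first Witt index is at most 2. The result of \cite{To} corresponds to
the first Witt index 1. For spheres of dimensions other than $2^r$ and
$2^r+1$ the question remains open.

Our focus on the asymptotic cone follows V. Timorin's work \cite{Ti} on rectification of
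circles. Timorin expands a map in a power series and restricts the resulting
identities to the asymptotic cone $(x,x)=0$, where most terms vanish. In
$\R^4$ he then shows that the surviving term must follow one of the two
generating families of planes in the cone. We use a similar expansion for a family
of rotations conjugated by an automorphism. For $S^3$ the surviving term is
forced to single out a plane or a line in the cone, and no such plane or
line is real.

Three more ingredients are borrowed. Taking leading terms of a group action
is a standard tool in the study of polynomial automorphisms (see \cite{Es}
and \cite{DHM}). The observation that first integrals vanish on the
asymptotic directions of trajectories goes back to Gordan and Noether
\cite{GN}. Finally, for $n>3$ we use the incompressibility theorem of
Karpenko and Merkurjev \cite{KM}; the idea of bringing incompressibility
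into this problem is Totaro's.

Here is the plan. In Section 1, we associate with any nonlinear isomorphism
of quadrics a polynomial motion of the asymptotic cone. In Section 2, we
bound the dimension of the set where the trajectories of this motion end.
Section 3 treats the cone in 4-dimensional space, where generating families
come into play. Section 4 recalls the necessary facts about anisotropic
forms. The main theorem and its corollaries are in Section 5.

\section{Motions of the asymptotic cone}

Let $k$ be an infinite field of characteristic different from 2, and
$\bar k$ its algebraic closure. The reader may keep $k=\R$ in mind. Fix a
nondegenerate quadratic form $q(x)=(x,x)$ on $k^{n+1}$, $n\ge 2$, and a
constant $c\in k$, possibly zero. Denote by $X$ the affine quadric
$\{q=c\}$, by $C$ its {\em asymptotic cone} $\{q=0\}$, and by
$Q\subset\PP^n$ the projectivization of $C$. The polynomials $q$ and $q-c$
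are irreducible over $\bar k$. We write $k[X]=k[x]/(q-c)$ and
$k[C]=k[x]/(q)$. The sphere $S^n$ is Zariski dense in its complexification,
so for $X=S^n$ the ring $\R[X]$ is just the ring of polynomial functions.

The {\em degree} of $f\in k[X]$ is the smallest degree of a polynomial
representing $f$; we put $\deg 0=-\infty$. Suppose that $\deg f\le m$.
Represent $f$ by a polynomial of degree at most $m$, take the homogeneous
part of degree $m$, and restrict it to $C$. Denote the result by
$[f]_m\in k[C]$. It is well defined, since two such representatives differ
by $(q-c)h$ with $\deg h\le m-2$. We have $[f]_m=0$ if and only if
$\deg f<m$, because a factor $q$ can be replaced with $c$. It is convenient
to put $[f]_m=0$ if $m$ is not an integer. Then
$$[fh]_{m+l}=[f]_m[h]_l\quad\mbox{whenever}\quad \deg f\le m,\ \deg h\le l.
\eqno{(1)}$$
The degree of a polynomial map $\Phi$ defined on $X$ is the largest degree
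of its components. If this degree is $d$, then $\bar\Phi=[\Phi]_d$ is a
nonzero homogeneous map defined on $C$. We call it the {\em leading form}
of $\Phi$.

A {\em polynomial motion} of the cone is an expression
$$x(t)=x+tw_1(x)+\cdots+t^ew_e(x),\qquad e\ge 1,\quad w_e\ne 0,$$
such that $q(x(t))=0$ in $k[C][t]$. Here each $w_j$ is a vector whose
components are homogeneous elements of $k[C]$ of one and the same degree
(depending on $j$). No group law in $t$ is required. An element $f\in k[C]$
is a {\em first integral} of the motion if $f(x(t))=f(x)$.

Now let $X'=\{q'=c'\}$ be another quadric of the same kind and of the same
dimension, with the asymptotic cone $C'$.

\begin{prop}
\label{motion}
Let $\Phi:X\to X'$ be an isomorphism of degree $d\ge 2$ defined over $k$.
Then there is a polynomial motion of $C$, defined over $k$, for which all
components of $\bar\Phi$ are first integrals.
\end{prop}

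The geometric picture is the following. Take a point $x\in X$ very far from
the origin. Rotate $\Phi(x)$ through a small angle and return to $X$ by
means of $\Phi^{-1}$. Since $\Phi$ is nonlinear, an angle tending to zero is
enough to displace $x$ by a distance comparable with its length. Seen from
far away, $X$ looks like $C$, and the displacement becomes a motion of $C$.
The rotation itself disappears in the limit, so $\bar\Phi$ is conserved.

For the proof, we first choose suitable rotations. Let $\Psi=\Phi^{-1}$, and
denote the degree of $\Psi$ by $d'\ge 1$. The identity $q'(\Phi)=c'$ and (1)
give $q'(\bar\Phi)=0$. Thus $\bar\Phi$ maps $C$ to $C'$, and the composition
$\bar\Psi(g\bar\Phi)$ makes sense for any $g\in SO(q')$.

\begin{lemma}
\label{rot}
There is a matrix $g_s\in SO(q')$, with entries in $k(s)$ regular at $s=0$,
such that $g_0=1$ and $\bar\Psi(g_s\bar\Phi)$ is not identically zero.
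\end{lemma}

\proof Take points $x\in C$ and $y\in C'$ over $\bar k$ with
$\bar\Phi(x)\ne 0$ and $\bar\Psi(y)\ne 0$. Since $n\ge 2$, Witt's theorem
shows that $SO(q')$ is transitive on the nonzero points of $C'$ over
$\bar k$. So some rotation takes $\bar\Phi(x)$ to $y$. Therefore, the
condition $\bar\Psi(g\bar\Phi)\ne 0$ defines a nonempty Zariski open subset
of $SO(q')$.

The Cayley transform $A\mapsto(1+A)(1-A)^{-1}$ is a birational map from the
space of $q'$-skew-symmetric operators to $SO(q')$. As $k$ is infinite, some
operator $A$ defined over $k$ is sent to our open subset. Put
$g_s=(1+sA)(1-sA)^{-1}$. $\Box$

{\sc Proof of Proposition \ref{motion}.}
Expand the conjugated family of rotations in powers of $s$:
$$R_s(x)=\Psi(g_s\Phi(x))=x+sv_1(x)+s^2v_2(x)+\cdots,\qquad
v_j\in k[X]^{n+1}.$$
All coefficients $v_j$ have degree at most $dd'$, and the vectors
$[v_j]_{dd'}$ are the Taylor coefficients of $\bar\Psi(g_s\bar\Phi)$. The
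constant term $x$ has degree $1<dd'$. Hence, by Lemma \ref{rot}, some $v_j$
with $j\ge 1$ has degree exactly $dd'$. Put
$$\lambda=\max_{j\ge 1}\frac{\deg v_j-1}{j}.$$
This maximum is positive, and it is attained because the degrees are
bounded.

For an integer $m\ge 0$, let $\Bc_m$ be the space of series
$\sum f_js^j\in k[X][[s]]$ such that $\deg f_j\le m+\lambda j$ for all $j$.
Define the restriction of such a series to the cone by
$$\sigma_m\left(\sum f_js^j\right)=\sum\,[f_j]_{m+\lambda j}\,t^j.$$
The map $\sigma_m$ is linear and vanishes on $\Bc_{m-1}$. We have
$\Bc_m\Bc_l\subseteq\Bc_{m+l}$, and (1) shows that
$\sigma_{m+l}(FG)=\sigma_m(F)\sigma_l(G)$ for $F\in\Bc_m$, $G\in\Bc_l$.

By the choice of $\lambda$, the components of $R_s$ lie in $\Bc_1$. Put
$x(t)=\sigma_1(R_s)$. Then $x(0)=x$. The series $x(t)$ is a polynomial in
$t$, since the degrees of the $v_j$ are bounded and $\lambda>0$. It does
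depend on $t$, since the maximum defining $\lambda$ is attained. If $P$ is
any polynomial of degree at most $m$, and $P_m$ is its homogeneous part of
degree $m$, then
$$\sigma_m(P(R_s))=P_m(x(t)).\eqno{(2)}$$

Apply (2) with $m=2$ to the identity $q(R_s)=c$. We obtain $q(x(t))=0$, so
$x(t)$ is a polynomial motion. Next, apply (2) with $m=d$ to the identity
$$\Phi(R_s(x))=g_s\Phi(x).$$
On the right, the coefficient of $s^j$ has degree at most $d$, which is less
than $d+\lambda j$ for $j\ge 1$. So only the constant term survives on the
cone, and we get $\bar\Phi(x(t))=\bar\Phi(x)$. $\Box$

\section{The limit variety}

In this section and in the next one, the field $k$ is algebraically closed.

Consider a polynomial motion $x(t)$ of degree $e$ in $t$, and denote its top
coefficient by $w=w_e$. The coefficient of $t^{2e}$ in $q(x(t))$ is $q(w)$,
so $q(w)=0$. Hence $w$ defines a rational map of $Q$ to itself. The closure
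$W\subseteq Q$ of the image of this map will be called the {\em limit
variety} of the motion. It is irreducible. Its general points are the
directions in which general trajectories go to infinity.

\begin{lemma}
\label{van}
Every homogeneous first integral of positive degree vanishes on $W$.
\end{lemma}

\proof If $f$ has degree $m>0$, then the coefficient of $t^{me}$ in
$f(x(t))$ is $f(w)$. But $f(x(t))$ does not depend on $t$. $\Box$

\begin{lemma}
\label{fact}
Let $D$ be an integral domain, and $\tau:D\to D[t]$ a ring homomorphism that
becomes the identity at $t=0$. If $\tau$ fixes a nonzero element $f$, then
it fixes all divisors of $f$.
\end{lemma}

\proof Let $f=h_1h_2$. The product $\tau(h_1)\tau(h_2)=f$ is nonzero and has
degree 0 in $t$. So both factors have degree 0 in $t$. It remains to put
$t=0$. $\Box$

The next statement says that the limit variety is either small or linear.

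\begin{prop}
\label{limit}
Suppose that a polynomial motion has two linearly independent homogeneous
first integrals $f_1$, $f_2$ of the same degree. Then either
$\dim W\le n-3$, or $W$ is a projective subspace of $\PP^n$.
\end{prop}

{\sc Proof for $n\ne 3$.}
The common degree of $f_1$ and $f_2$ is positive, since they are
independent. By Lemma \ref{van}, we have $W\ne Q$. If $n=2$, then $Q$ is a
curve, and $W$ is a point.

Let $n\ge 4$. Then $k[C]$ is a unique factorization domain, by the
Klein--Nagata theorem (see \cite[Exercise II.6.5]{Ha}). Divide $f_1$ and
$f_2$ by their greatest common divisor. The quotients are homogeneous,
linearly independent and of the same degree, which is therefore positive.
They are first integrals by Lemma \ref{fact}. So both vanish on $W$. Being
coprime, they cannot vanish on a common hypersurface in $C$. Hence $W$ has
codimension at least 2 in the $(n-1)$-dimensional quadric $Q$. $\Box$

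\section{Generating families}

It remains to prove Proposition \ref{limit} for $n=3$. Now the cone contains
planes, and $k[C]$ is not factorial.

Choose coordinates in which $k^4$ is the space of $2\times 2$ matrices and
$q$ is the determinant. The cone consists of the matrices
$x=a\otimes b=(a_ib_j)$, where $a,b\in k^2$. This identifies $Q$ with
$\PP^1\times\PP^1$. Fixing the direction of $a$ or the direction of $b$, we
obtain the two {\em generating families} of lines in $Q$, or of planes in
$C$. The ring $k[C]$ embeds in the polynomial ring $k[a,b]$ in four
variables. Its elements of degree $m$ become polynomials of bidegree
$(m,m)$. An irreducible curve in $Q$ is given by an irreducible
bihomogeneous polynomial. If the bidegree of this polynomial has a zero
entry, then the curve is a line from a generating family.

{\sc Example.} The quadric $\det x=1$ has the automorphism that adds to the
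second column of $x$ the first column multiplied by $x_{11}$. The nonzero
components of its leading form are $x_{11}^2$ and $x_{11}x_{21}$. They are
first integrals of the motion
$$x(t)=\left(\begin{array}{cc}
x_{11}& x_{12}+tx_{11}^2\\
x_{21}& x_{22}+tx_{11}x_{21}
\end{array}\right).$$
The limit variety is the line $x_{11}=x_{21}=0$. Thus $W$ can be a curve. We
have to show that no curves other than lines occur.

\begin{lemma}
\label{lift}
For any polynomial motion there are vectors $a(t)$ and $b(t)$ with
components in $k[a,b][t]$ such that
$$x(t)=a(t)\otimes b(t),\qquad a(0)=a,\quad b(0)=b.$$
\end{lemma}

\proof The matrix $x(t)$ has rank one, and its entries lie in the unique
factorization domain $k[a,b][t]$. Let $a(t)$ be a nonzero column divided by
the greatest common divisor of its entries. Both columns are then polynomial
multiples of $a(t)$, which gives $b(t)$.

From $a(0)\otimes b(0)=a\otimes b$ we get $a(0)=\mu a$ and $b(0)=\mu^{-1}b$
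for some rational function $\mu$. The two components of $a$ are coprime, so
$\mu$ is a polynomial. For the same reason, $\mu^{-1}$ is a polynomial.
Hence $\mu$ is a constant, and we can rescale to make it 1. $\Box$

{\sc Proof of Proposition \ref{limit} for $n=3$.}
We know that $W\ne Q$. Suppose that $W$ is a curve but not a line. Then its
irreducible equation $g(a,b)$ has bidegree $(i,j)$ with $i,j\ge 1$.

Let $e_1$ and $e_2$ be the degrees of $a(t)$ and $b(t)$ in $t$, and let
$\alpha$ and $\beta$ be their top coefficients. Then $e_1+e_2=e$ and
$w=\alpha\otimes\beta$. By symmetry, we can assume that $e_2>0$.

Let $f$ be one of the integrals $f_1$, $f_2$, and let $(m,m)$ be its
bidegree. Take an irreducible factor $h$ of $f$ in $k[a,b]$. It is
bihomogeneous, say of bidegree $(i',j')$. Lemma \ref{fact} gives
$h(a(t),b(t))=h(a,b)$. If $i'e_1+j'e_2>0$, then the coefficient of
$t^{i'e_1+j'e_2}$ in this identity reads $h(\alpha,\beta)=0$. In this case
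$h$ vanishes on $W$, so it is a constant multiple of $g$. This applies to
all factors that depend on $b$. Therefore,
$$f=g^{m/j}\,p(a),\eqno{(3)}$$
where $m/j$ is an integer and $p$ is a homogeneous polynomial. We claim that
$p$ is constant.

If $e_1>0$, then the above argument applies to every irreducible factor of
$f$, and the claim follows.

If $e_1=0$, then $\alpha=a$ and $g(a,\beta)=0$. View $g$ as a binary form in
$b$ over the field $k(a)$. By Gauss' lemma, it is irreducible. The vector
$\beta$ provides a root of this form over $k(a,b)$. But $k(a)$ is
algebraically closed in $k(a,b)$, so the root is defined over $k(a)$. It
follows that $j=1$. Comparing the degrees in $a$ on both sides of (3), we
find $\deg p=m-mi\le 0$. The claim is proved.

Thus $f_1$ and $f_2$ are constant multiples of the same polynomial
$g^{m/j}$. This contradicts their independence. $\Box$

\section{Anisotropic forms}

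Let $k$ again be any field of characteristic different from 2. A form $q$ is
{\em anisotropic} if it has no nontrivial zeros over $k$. For $n\ge 2$ this
can only happen if $k$ is infinite.

The quadric $Q$ always has a point over its own function field $k(Q)$. The
{\em first Witt index} $i_1(q)$ of an anisotropic form $q$ is the largest
dimension of a vector subspace that lies in $C$ and is defined over $k(Q)$.
We will use three known results.

\begin{thm}[Springer \cite{Sp}]
\label{Sp}
If $q$ is anisotropic, then all closed points of $Q$ have even degree
over $k$.
\end{thm}

\begin{thm}[Hoffmann \cite{Ho}]
\label{Ho}
Let $q$ be an anisotropic form in $n+1$ variables, where $n=2^r+j$ and
$0\le j<2^r$. Then $i_1(q)\le j+1$.
\end{thm}

\begin{thm}[Karpenko and Merkurjev \cite{KM}]
\label{KM}
Let $q$ be anisotropic. Let $Y$ be a complete, possibly singular, variety
over $k$, all of whose closed points have even degree. If $Y$ has a closed
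point of odd degree over $k(Q)$, then $\dim Y\ge\dim Q-i_1(q)+1$.
\end{thm}

{\sc Example.} Let $q$ be the sum of $n+1$ squares over $\R$, where $n$ is
odd. Choose an orthogonal complex structure $I$ on $\R^{n+1}$. For each
$x\in C$, the vectors $x$ and $Ix$ span a subspace of the cone. So
$i_1(q)\ge 2$. For $n=2^r+1$, $r\ge 1$, Theorem \ref{Ho} shows that
$i_1(q)=2$. Thus none of these spheres is covered by the case $i_1(q)=1$.

\begin{cor}
\label{big}
Let $q$ be anisotropic, and let $W$ be the closure of the image of a
rational map from $Q$ to itself defined over $k$. Then
$\dim W\ge n-i_1(q)$, and $W$ does not become a projective subspace over
$\bar k$.
\end{cor}

\proof All closed points of $W\subseteq Q$ have even degree by Theorem
\ref{Sp}. The rational map is a $k(Q)$-point of $W$. Since $\dim Q=n-1$,
Theorem \ref{KM} gives the inequality. Next, $W$ is geometrically integral,
because $Q$ is. If it became a projective subspace over $\bar k$, then it
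would be cut out by linear equations over $k$. So $Q$ would have a
$k$-point. $\Box$

\section{Automorphisms of spheres}

We can now prove the main result.

\begin{thm}
\label{main}
Let $q$ and $q'$ be anisotropic quadratic forms in $n+1\ge 3$ variables over
a field $k$ of characteristic different from 2, and let $c,c'\in k$. Suppose
that $i_1(q)\le 2$. Then every isomorphism of affine varieties
$$\Phi:\{q=c\}\to\{q'=c'\}$$
defined over $k$ is the restriction of an invertible linear operator $L$.
Moreover, $q'(Lx)=\mu q(x)$ and $c'=\mu c$ for some nonzero $\mu\in k$.
\end{thm}

\proof Suppose that $\deg\Phi\ge 2$. By Proposition \ref{motion}, there is a
polynomial motion of $C$ over $k$ that has the components of $\bar\Phi$
among its first integrals.

Two of these components are linearly independent. Otherwise we would have
$\bar\Phi=fv$ with nonzero $f\in k[C]$ and $v\in k^{n+1}$. The equation
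$q'(\bar\Phi)=0$ would then give $q'(v)=0$, whereas $q'$ is anisotropic.

Linear independence persists over $\bar k$, so Proposition \ref{limit}
applies to the limit variety $W$ of our motion. By Corollary \ref{big}, this
variety is not a projective subspace. Therefore,
$$n-i_1(q)\le\dim W\le n-3.$$
This contradicts the assumption $i_1(q)\le 2$.

We conclude that $\Phi(x)=Lx+b$ for some linear operator $L$ and some vector
$b$. The operator $L$ is invertible, since the quadric $\{q'=c'\}$ lies in
no hyperplane. The polynomial $q'(Lx+b)-c'$ is divisible by $q(x)-c$, and
the quotient is a nonzero constant $\mu$. The linear terms of this relation
show that $b$ is $q'$-orthogonal to the image of $L$, so $b=0$. The
remaining terms give $q'(Lx)=\mu q(x)$ and $c'=\mu c$. $\Box$

\begin{thm}
\label{spheres}
If $n=2^r+1$, then the group of polynomial automorphisms of $S^n$ is the
orthogonal group $O(n+1)$.
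\end{thm}

\proof Let $q=q'$ be the sum of $n+1$ squares, and $c=c'=1$. By Theorem
\ref{Ho}, we have $i_1(q)\le 2$. So Theorem \ref{main} applies, and it gives
$\mu=1$. $\Box$

The same argument covers $n=2^r$, which is Totaro's theorem. In particular,
in these dimensions every action of a group on $S^n$ by polynomial maps is
orthogonal in the original coordinates.

{\sc Remark.} For $n=3$ the proof does not need Theorems
\ref{Sp}--\ref{KM}. Indeed, Proposition \ref{limit} then says that $W$ is a
point or a line, and in both cases $Q$ gets a point over $k$.

In small dimensions we obtain a complete answer over any field.

\begin{cor}
Let $q$ be a nondegenerate form in $n+1$ variables over a field of
characteristic different from 2. Suppose that $n\ge 2$ has the form $2^r$ or
$2^r+1$; this includes all $n$ from 2 to 5. Then the automorphism group of
the quadric $\{q=1\}$ equals $O(q)$ if and only if $q$ is anisotropic.
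\end{cor}

\proof For anisotropic $q$, use Theorems \ref{Ho} and \ref{main}. The
converse is classical. Take a nonzero vector $u$ with $q(u)=0$ and a vector
$v$ with $(u,v)=0$, $q(v)\ne 0$. The operator $Nx=(x,u)v-(x,v)u$ is
skew-symmetric, and we have $N^2x=-q(v)(x,u)u$ and $N^3=0$. So the operators
$E_t=1+tN+t^2N^2/2$ form a one-parameter group of isometries. They preserve
the function $(x,u)$. Hence $x\mapsto E_{(x,u)}x$ is an automorphism of the
quadric, with the inverse $x\mapsto E_{-(x,u)}x$. Its degree is 3. $\Box$

The theorem also descends to projective spaces.

\begin{cor}
\label{proj}
If $q$ is as in Theorem \ref{main}, then every automorphism of the affine
variety $U=\PP^n\setminus Q$ over $k$ is a projective transformation.
\end{cor}

\proof All invertible functions on $U$ are constant, and the Picard group of
$U$ is $\Z/2$. By the Kummer sequence, any two geometrically connected
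\'etale double covers of $U$ differ by a twist by an element of
$k^*/k^{*2}$. So these covers are exactly the quadrics $\{q=c\}$, $c\ne 0$.
Pull back the cover $\{q=1\}$ by the given automorphism. We see that the
automorphism lifts to an isomorphism $\{q=c\}\to\{q=1\}$ for some $c$. The
lift is linear by Theorem \ref{main}. $\Box$

{\sc Example.} Identify $S^3$ with the group $SU(2)$ of unit quaternions.
Recall that the orthogonal operators on $\R^4$ are $x\mapsto axb$ and
$x\mapsto a\bar xb$, where $a$ and $b$ are unit quaternions and $\bar x$ is
the conjugate of $x$. The real algebraic variety $SO(3)$ is
$\PP^3\setminus Q$. So Theorem \ref{spheres} and Corollary \ref{proj} say
that the only polynomial automorphisms of the varieties $SU(2)$ and $SO(3)$
are $g\mapsto agb$ and $g\mapsto ag^{-1}b$, with $a$ and $b$ in the group.

{\sc Open question.}
Is the assumption $i_1(q)\le 2$ in Theorem \ref{main} necessary? The first
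spheres that we cannot treat are $S^6$ and $S^7$. Proposition \ref{motion}
holds in all dimensions. So it would be enough to show that an anisotropic
cone never has a polynomial motion with two linearly independent homogeneous
first integrals of the same degree. For $S^6$, the limit variety of such a
motion would have dimension exactly 3.

\begin{thebibliography}{99}

\bibitem{DHM}
H. Derksen, O. Hadas, L. Makar-Limanov, {\em Newton polytopes of invariants
of additive group actions}, J. Pure Appl. Algebra, {\bf 156} (2001),
187--197.

\bibitem{Es}
A. van den Essen, {\em Locally finite and locally nilpotent derivations with
applications to polynomial flows and polynomial morphisms}, Proc. Amer.
Math. Soc., {\bf 116} (1992), 861--871.

\bibitem{GN}
P. Gordan, M. Noether, {\em Ueber die algebraischen Formen, deren Hesse'sche
Determinante identisch verschwindet}, Math. Ann., {\bf 10} (1876), 547--568.

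\bibitem{Ha}
R. Hartshorne, {\em Algebraic Geometry}, Springer, 1977.

\bibitem{Ho}
D. W. Hoffmann, {\em Isotropy of quadratic forms over the function field of
a quadric}, Math. Z., {\bf 220} (1995), 461--476.

\bibitem{KM}
N. Karpenko, A. Merkurjev, {\em Essential dimension of quadrics}, Invent.
Math., {\bf 153} (2003), 361--372.

\bibitem{LV}
S. Lamy, S. V\'en\'ereau, {\em The tame and the wild automorphisms of an
affine quadric threefold}, J. Math. Soc. Japan, {\bf 65} (2013), 299--320.

\bibitem{Sp}
T. A. Springer, {\em Sur les formes quadratiques d'indice z\'ero}, C. R.
Acad. Sci. Paris, {\bf 234} (1952), 1517--1519.

\bibitem{Ti}
V. Timorin, {\em Rectification of circles and quaternions}, Michigan Math.
J., {\bf 51} (2003), 153--167.

\bibitem{To}
B. Totaro, {\em The automorphism group of an affine quadric}, Math. Proc.
Cambridge Philos. Soc., {\bf 143} (2007), 1--8.

\end{thebibliography}
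\end{document}
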